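\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sets without exponential Riesz bases]
{Sets without exponential Riesz bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wan's theorem that balls, simplices and several
related sets have no Riesz basis of exponentials. It rests on best
approximation in $L^2$ and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

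On a cube, every square integrable function has a unique and stable expansion
in exponentials. Whether the same is true on another domain depends on its
shape.

For orthogonal expansions the question goes back to Fuglede \cite{F74}, who
conjectured that they exist exactly when the domain tiles space by
translations. Tao \cite{T04} disproved this for general sets, and Lev and
Matolcsi \cite{LM22} proved it for convex bodies.

Riesz bases are much less rigid. For a countable set $\Lambda\subset\R^d$, put
$e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}$ and
$E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$. If $0<|S|<\infty$, this system
is a \emph{Riesz basis} in $L^2(S)$ when it is complete and there are bounds
$0<\alpha\le\beta<\infty$ such that all finite sums satisfy
\begin{equation*}
    \alpha\sum|c_\lambda|^2
    \le\Bigl\|\sum c_\lambda e_\lambda\Bigr\|_{L^2(S)}^2
    \le\beta\sum|c_\lambda|^2 .
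\end{equation*}
Such bases were constructed by Kozma and Nitzan \cite{KN15} on finite unions
of intervals, and by Debernardi and Lev \cite{DL22} on zonotopes.

The first set without one, a bounded subset of the line, was found by Kozma,
Nitzan and Olevskii \cite{KNO23}. The cases of the disk and the triangle were
settled independently by Wan \cite{W26} and Ortega-Cerd\`a \cite{OC26}.
Lee \cite{L26} then adapted the method of \cite{OC26} to countable unions of
intervals. Our purpose is to give a simpler proof of the whole of Wan's main
theorem. Below, $B(c,R)$ is the open ball with centre $c$ and radius $R$.

\begin{theorem}[{Wan \cite[Theorem 1.1]{W26}}]\label{thm:main}
Suppose that $d\ge2$ and that, up to a null set, $S\subset\R^d$ is
\begin{enumerate}
    \item[(i)] a ball;
    \item[(ii)] a bounded convex polytope with nonempty interior in which some
    facet is parallel to no other facet, for instance a simplex;
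    \item[(iii)] a spherical shell $\{x:a<|x-c|<b\}$ with $0<a<b$;
    \item[(iv)] a finite union of balls, possibly overlapping; or
    \item[(v)] a finite union of balls and spherical shells whose closures are
    pairwise disjoint.
\end{enumerate}
Then there is no Riesz basis of exponentials on $S$. Nor is there one on
$S\times K$, for any $k\ge1$ and any measurable $K\subset\R^k$ with
$0<|K|<\infty$, or on an invertible affine image of $S$ or of $S\times K$.
\end{theorem}

The earlier proofs move the boundary of $S$ across a point at which energy is
concentrated, and must control the energy near the rest of the boundary.
Wan does this by building finite nets, of uniformly bounded size, for the
expansions of a bump on a path of translates of $S$. This takes a variation
bound, a packing argument, a recursion for inverse operators and estimates for
moving crescents. Ortega-Cerd\`a constructs an invariant measure on the weak
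limits of translates of $\Lambda$, and transfers the problem to spectral
projections on the associated Hilbert space. Our proof needs neither
construction. It follows a single number, the error of a best approximation.

We describe it for a disk $S$. Let $\Gamma$ be an arc of the open lower half
of $\partial S$, and let $Z$ be the closed upper half. Take $p\in\Gamma$ and
an open set $\Omega\supset\overline S-p$. We try to approximate, in
$L^2(\Omega)$, a very narrow bump at the origin by sums of the exponentials.
The set $\Omega$ contains a translate of $S$ which misses the bump. A good
approximation would be small on that translate, hence small on all of
$\Omega$. The relative error is therefore bounded below, independently of
$\Omega$.

On the other hand, the residual of the best approximation is orthogonal to the
exponentials. It follows that no translate of $S$ carries more than a fixed
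fraction $q<1$ of its energy. Choose distinct points $p_1,\dots,p_N\in\Gamma$
near $p$. Each closed disk $\overline S-p_j$ is covered by a slightly lowered
copy of the open disk and a thin neighbourhood of the arc $Z-p_j$. No point
lies on three of these arcs, so one of the thin sets carries at most $2/N$ of
the energy. Thus we can shrink $\Omega$ to a neighbourhood of some
$\overline S-p_j$ and multiply the squared error by at most $q+2/N<1$.
Repeating this step contradicts the lower bound.

Several ingredients come from earlier work. Moving a bump across the boundary
and averaging over boundary points is the method of \cite{KNO23}. From
\cite{W26} we take the common space for all translates, the treatment of
products, and the curves $\Gamma$, which are arcs of great circles or segments
in a facet. Lemma~\ref{lem:windows} is a form of the standard fact on pairs of
projections used in \cite[Lemma~2.2]{OC26}, and our shrinking bumps play the
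part of the spectral atom in that paper. The new step is the energy decrement
on shrinking neighbourhoods in Lemma~\ref{lem:decrement}.

Section~\ref{sec:main} proves a general criterion, and
Section~\ref{sec:geometry} deduces Theorem~\ref{thm:main} from it.
Section~\ref{sec:weaker} is a supplement on general convex bodies and plays no
part in that proof.

\section{Main proof}\label{sec:main}

Let $S\subset\R^d$ be nonempty, bounded and open, and let $K\subset\R^k$ be
measurable with $0<|K|<\infty$. To treat $S$ and $S\times K$ together, we
allow $k=0$, in which case $K$ is a point of measure one. For $X\subset\R^d$,
we write $\|\cdot\|_X$ and $\ip{\cdot}{\cdot}_X$ for the norm and inner
product of $L^2(X\times K)$. Restriction to $X$ means restriction to
$X\times K$.

Put $U=B(0,1+\diam S)$. As in \cite{W26}, a translate of $S$ contained in $U$
is called a \emph{window}. Given $\Lambda\subset\R^{d+k}$, let $H$ be the
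closed span of $E(\Lambda)$ in $L^2(U\times K)$. We use the basis property
only through the next two inequalities.

\begin{lemma}\label{lem:windows}
If $E(\Lambda)$ is a Riesz basis in $L^2(S\times K)$, there are constants
$C>0$ and $0<q<1$ such that every window $V$ satisfies
\begin{align}
    \|F\|_U&\le C\|F\|_V &&(F\in H),\label{eq:H}\\
    \|g\|_V^2&\le q\|g\|_U^2 &&(g\in H^\perp).\label{eq:perp}
\end{align}
\end{lemma}

\begin{proof}
A translation multiplies each $e_\lambda$ by a constant of modulus one. Hence
$E(\Lambda)$ is a Riesz basis on every $(S+v)\times K$, with the same bounds
$\alpha,\beta$. Cover $U$ by finitely many translates of $S$, say $m$.
A finite sum $F=\sum c_\lambda e_\lambda$ then satisfies
\begin{equation*}
    \|F\|_U^2\le m\beta\sum|c_\lambda|^2\le\frac{m\beta}{\alpha}\|F\|_V^2,
\end{equation*}
and \eqref{eq:H} follows by continuity.

By \eqref{eq:H}, the restriction of $H$ to $V$ is closed. It contains the
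complete system $E(\Lambda)$, so it is all of $L^2(V\times K)$. Given
$g\in H^\perp$, choose $G\in H$ with the same restriction to $V$ as $g$.
Since $\ip{g}{G}_U=0$,
\begin{equation*}
    \|g\|_V^2=-\ip{g}{G}_{U\setminus V}
    \le\|g\|_{U\setminus V}\|G\|_U
    \le C\|g\|_{U\setminus V}\|g\|_V .
\end{equation*}
Thus $\|g\|_V^2\le C^2(\|g\|_U^2-\|g\|_V^2)$, which is \eqref{eq:perp} with
$q=C^2/(1+C^2)$.
\end{proof}

Our criterion compares two sets: a piece $\Gamma$ of the boundary, and a set
$Z$ which must be met on leaving $S$ in a given direction.

\begin{theorem}\label{thm:criterion}
Suppose that there are a nonempty set $\Gamma$, a closed set $Z\subset\R^d$,
a unit vector $u$ and an integer $M$ with the following properties.
\begin{enumerate}
    \item[(a)] $\Gamma$ lies in the boundary of $\overline S$ and has no
    isolated points.
    \item[(b)] If $x\in\overline S$, $t>0$ and $x+tu\notin S$, then the
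    segment $[x,x+tu]$ meets $Z$.
    \item[(c)] Every translate of $Z$ contains at most $M$ points of $\Gamma$.
\end{enumerate}
Then $L^2(S\times K)$ has no Riesz basis of exponentials.
\end{theorem}

For the rest of this section, assume that (a)--(c) hold and that $E(\Lambda)$
is such a basis. Take $C,q$ from Lemma~\ref{lem:windows}, and fix a positive
integer $N$ with
\begin{equation*}
    \theta:=q+M/N<1 .
\end{equation*}
Call an open set $\Omega\subset U$ \emph{admissible} if it contains
$\overline S-p$ for some $p\in\Gamma$. Since $\overline S$ is compact,
$\Omega$ then contains $\overline S-y$ for every $y$ close enough to $p$.
Let $f_n$ be the indicator of $B(0,1/n)\times K$, scaled so that
$\|f_n\|_U=1$, and define
\begin{equation*}
    \delta_n(\Omega)=\inf_{F\in H}\|f_n-F\|_\Omega^2,
    \qquad
    \delta(\Omega)=\liminf_{n\to\infty}\delta_n(\Omega).
\end{equation*}

\begin{lemma}\label{lem:lower}
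Every admissible set $\Omega$ satisfies $\delta(\Omega)\ge(1+C)^{-2}$.
\end{lemma}

\begin{proof}
Let $\overline S-p\subset\Omega$ with $p\in\Gamma$. Then $0\in\Omega$. Since
$p$ is a boundary point of $\overline S$, there is $y\notin\overline S$ such
that the window $W=S-y$ lies in $\Omega$. As $0\notin\overline W$, we have
$B(0,1/n)\subset\Omega\setminus W$ for large $n$. For these $n$ and all
$F\in H$, inequality \eqref{eq:H} gives
\begin{equation*}
    \|F\|_\Omega\le C\|F\|_W=C\|f_n-F\|_W\le C\|f_n-F\|_\Omega .
\end{equation*}
Hence $1=\|f_n\|_\Omega\le(1+C)\|f_n-F\|_\Omega$.
\end{proof}

\begin{lemma}\label{lem:decrement}
Every admissible set $\Omega$ contains an admissible set $\Omega'$ with
$\delta(\Omega')\le\theta\,\delta(\Omega)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ has no isolated points, there are distinct
$p_1,\dots,p_N\in\Gamma$ with $\overline S-p_j\subset\Omega$. For $0<\eps<1$,
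define the open sets
\begin{equation}\label{eq:sets}
    \begin{gathered}
    V_j=S-p_j-\eps u,\qquad
    T_j=\{x\in U:\dist(x+p_j,Z)<2\eps\},\\
    \Omega_j=\Omega\cap(V_j\cup T_j).
    \end{gathered}
\end{equation}
Each $V_j$ is a window. If $x\in(\overline S-p_j)\setminus V_j$, then (b),
applied to $x+p_j$ with $t=\eps$, shows that $x\in T_j$. So each $\Omega_j$ is
admissible.

We can choose $\eps$ so that no point belongs to more than $M$ of the sets
$T_j$. Otherwise, along a sequence $\eps\to0$, some fixed $M+1$ of them would
have a common point $x_\eps\in U$. If $x$ is a subsequential limit of these
points, then the closed set $Z-x$ contains $M+1$ of the $p_j$, contrary
to~(c). Fix such an $\eps$. None of these choices involves $n$.

Now fix $n$. Since $\Omega$ contains a window, \eqref{eq:H} shows that the
restriction of $H$ to $\Omega$ is closed. The infimum $\delta_n(\Omega)$ is
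therefore attained at some $F\in H$, and the residual
$g=(f_n-F)\one_{\Omega\times K}$ satisfies
\begin{equation*}
    g\in H^\perp,\qquad \|g\|_U^2=\delta_n(\Omega).
\end{equation*}
Using the same $F$ on $\Omega_j\subset\Omega$, and then \eqref{eq:perp}, we get
\begin{equation}\label{eq:step}
    \delta_n(\Omega_j)\le\|g\|_{V_j}^2+\|g\|_{T_j}^2
    \le q\,\delta_n(\Omega)+\|g\|_{T_j}^2 .
\end{equation}
By the choice of $\eps$, we have $\sum_j\|g\|_{T_j}^2\le M\delta_n(\Omega)$.
Averaging \eqref{eq:step} over $j$ gives
\begin{equation*}
    \min_{1\le j\le N}\delta_n(\Omega_j)\le\theta\,\delta_n(\Omega).
\end{equation*}
A lower limit commutes with a finite minimum, so
$\min_j\delta(\Omega_j)\le\theta\,\delta(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The set $U$ is admissible, and $\delta(U)\le1$. Applying
Lemma~\ref{lem:decrement} $r$ times gives an admissible set $\Omega$ with
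$\delta(\Omega)\le\theta^r$. For large $r$ this contradicts
Lemma~\ref{lem:lower}.
\end{proof}

\section{Geometric constructions}\label{sec:geometry}

We now choose $\Gamma$, $Z$ and $u$ for the sets of Theorem~\ref{thm:main}.
Null sets do not affect $L^2(S)$, so all balls, shells and polytopes are taken
to be open.

\subsection{Balls, spherical shells and finite unions}

One construction covers four of the five cases. Let $S_j$ be the shell with
centre $c_j$ and radii $a_j<b_j$, where $a_j=0$ stands for the ball
$B(c_j,b_j)$.

\begin{lemma}\label{lem:round}
Let $d\ge2$ and $S=S_1\cup\dots\cup S_m$. Suppose that $a_j<b_1$ for all $j$,
and that some point $p_0\in\partial B(c_1,b_1)$ lies in none of the sets
$\overline{S_j}$ with $j\ge2$. Then conditions {\rm(a)--(c)} can be satisfied.
\end{lemma}

\begin{proof}
Put $u=(c_1-p_0)/b_1$. Let $Z$ be the union of the inner spheres
$\partial B(c_j,a_j)$ with $a_j>0$ and of the hemispheres
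\begin{equation*}
    \{x:|x-c_j|=b_j,\ \ip{x-c_j}{u}\ge0\},\qquad 1\le j\le m .
\end{equation*}
Choose a two-dimensional plane $\Pi$ through $c_1$ and $p_0$. Let $\Gamma$ be
an arc of the circle $\Pi\cap\partial B(c_1,b_1)$ around $p_0$, so short that
it misses $\overline{S_j}$ for $j\ge2$ and that $\ip{p-c_1}{u}<0$ for all
$p\in\Gamma$. Near each point of $\Gamma$, the set $\overline S$ coincides
with $\overline{B(c_1,b_1)}$. This gives~(a).

For (b), let $x\in\overline{S_j}$, $t>0$ and $x+tu\notin S_j$. If $a_j>0$ and
$|x+tu-c_j|\le a_j$, the segment meets the inner sphere. Otherwise the
quadratic $s\mapsto|x+su-c_j|^2-b_j^2$ is nonpositive at $0$ and nonnegative
at $t$, so its larger root $s$ lies in $[0,t]$. At this root the derivative
$2\ip{x+su-c_j}{u}$ is nonnegative. Hence $x+su$ lies on the $j$-th
hemisphere.

For (c), suppose that a sphere with centre $c$ contains three points of
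$\Gamma$. Its intersection with $\Pi$ is then the whole circle containing
$\Gamma$. So its radius is at least $b_1$, and it is not a translate of an
inner sphere. Moreover, $c-c_1$ is orthogonal to $\Pi$, whence
\begin{equation*}
    \ip{p-c}{u}=\ip{p-c_1}{u}<0\qquad(p\in\Gamma).
\end{equation*}
Thus the half of this sphere on which $\ip{x-c}{u}\ge0$ misses $\Gamma$.
It follows that any translate of one of the at most $2m$ pieces of $Z$
contains at most two points of $\Gamma$. We may take $M=4m$.
\end{proof}

In case (v), which includes (i) and (iii), number the sets so that $b_1$ is
the largest outer radius. The lemma then applies with any
$p_0\in\partial B(c_1,b_1)$.

In case (iv) all $a_j$ vanish. After removing redundant balls, we may assume
that none is contained in another. Let $p_0$ be a highest point of
$\overline S$, with height measured by the last coordinate. It is the top
point of each $\overline{S_j}$ that contains it, and two balls with the same
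top point are nested. So $p_0$ lies in exactly one $\overline{S_j}$. Numbering
that ball first, we can apply the lemma.

\subsection{Convex polytopes}

In case (ii), write
\begin{equation*}
    S=\{x:\ip{w_i}{x}<h_i\text{ for }0\le i\le m\},
\end{equation*}
where the $w_i$ are the outer unit normals of the facets and $w_i\ne\pm w_0$
for $i\ge1$. Put $u=-w_0$, and let $Z$ be the union of the hyperplanes
$\{x:\ip{w_i}{x}=h_i\}$ with $i\ge1$. If $x\in\overline S$ and $t>0$, then
$\ip{w_0}{x+tu}<h_0$. Hence $x+tu\notin S$ implies
\begin{equation*}
    \ip{w_i}{x}\le h_i\le\ip{w_i}{x+tu}
\end{equation*}
for some $i\ge1$, and (b) follows.

The spaces $w_0^\perp\cap w_i^\perp$, $1\le i\le m$, are proper subspaces of
$w_0^\perp$, so some $\tau\in w_0^\perp$ belongs to none of them. Let $\Gamma$
be a nondegenerate segment of direction $\tau$ in the facet with normal $w_0$.
It satisfies (a). A hyperplane with normal $w_i$, $i\ge1$, meets it at most
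once, so (c) holds with $M=m$. In a simplex of dimension $d\ge2$ any two
facets share a vertex, so no two are parallel.

\subsection{Products and affine images}

Theorem~\ref{thm:criterion} now excludes exponential Riesz bases on $S$ and on
$S\times K$ in all five cases. Let $X$ be one of these sets and let $L$ be an
invertible matrix. The substitution $x\mapsto Lx+v$ multiplies $L^2$-norms by
a constant, and
\begin{equation*}
    e_\lambda(Lx+v)=e_\lambda(v)\,e_{L^{\mathsf T}\lambda}(x).
\end{equation*}
A Riesz basis $E(\Lambda)$ on $LX+v$ would therefore give the Riesz basis
$E(L^{\mathsf T}\Lambda)$ on $X$. Theorem~\ref{thm:main} is proved. \qed

\section{Weaker assumptions}\label{sec:weaker}

Instead of counting points of $\Gamma$, one may measure them. A related
boundary-measure criterion appears in \cite[Remark~6.4]{OC26}. It involves
translates of the whole boundary, where we use translates of $Z$.

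\begin{proposition}\label{prop:measure}
In Theorem~\ref{thm:criterion}, conditions {\rm(a)} and {\rm(c)} may be
replaced by the assumption that the boundary of $\overline S$ carries a Borel
probability measure $\nu$ which vanishes on every translate of $Z$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the support of $\nu$. Lemma~\ref{lem:lower} is unaffected, so
it suffices to prove Lemma~\ref{lem:decrement} with $\theta=q+\eta$, where
$\eta=(1-q)/2$. For admissible $\Omega$, the set
$\Gamma_0=\{p\in\Gamma:\overline S-p\subset\Omega\}$ is nonempty and open in
$\Gamma$, so $\nu(\Gamma_0)>0$. There is $\eps\in(0,1)$ such that
\begin{equation*}
    \nu\{p:\dist(x+p,Z)<3\eps\}\le\eta\,\nu(\Gamma_0)\qquad(x\in U).
\end{equation*}
Indeed, suppose that this fails at points $x_\eps$, and let $x$ be a
subsequential limit as $\eps\to0$. For every $r>0$, the $r$-neighbourhood of
the closed set $Z-x$ then has measure at least $\eta\,\nu(\Gamma_0)$. This
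contradicts $\nu(Z-x)=0$.

Split $\Gamma_0$ into finitely many nonempty Borel sets
$\Gamma_1,\dots,\Gamma_N$ of diameter less than $\eps$. Choose
$p_j\in\Gamma_j$ and form the sets \eqref{eq:sets}. The weights
$\omega_j=\nu(\Gamma_j)/\nu(\Gamma_0)$ have sum one and satisfy
$\sum_j\omega_j\one_{T_j}\le\eta$. Averaging \eqref{eq:step} with these
weights gives $\min_j\delta_n(\Omega_j)\le\theta\,\delta_n(\Omega)$, and we
take lower limits as before.
\end{proof}

Call a point of $\partial S$ \emph{flat} if it has a neighbourhood in
$\partial S$ which lies in a hyperplane.

\begin{proposition}\label{prop:convex}
Let $d\ge2$, and let $S\subset\R^d$ be nonempty, bounded, open and convex.
If $L^2(S)$ has a Riesz basis of exponentials, then almost every point of
$\partial S$, with respect to surface measure, is flat.
\end{proposition}

\begin{proof}
Otherwise there is $p\in\partial S$ such that the nonflat points in each
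neighbourhood of $p$ have positive measure. Rotate so that $p$ lies vertically
above a point of $S$, and write
\begin{equation*}
    S=\{(y,s):y\in D,\ \psi(y)<s<\phi(y)\},
\end{equation*}
where $D\subset\R^{d-1}$ is open and convex, $\phi$ is concave and $\psi$ is
convex. Let $A$ be the set of $y\in D$ in no neighbourhood of which $\phi$ is
affine. Since $\phi$ is locally Lipschitz, $|A|>0$. Let $\nu$ be the image of
normalized Lebesgue measure on $A$ under $y\mapsto(y,\phi(y))$. Condition (b)
holds with $u=(0,\dots,0,-1)$ and with $Z$ the union of $\partial D\times\R$
and the graph of $\psi$, which is a closed set.

If $(y,\phi(y))\in Z+(a,b)$, then $y$ belongs either to the null set
$\partial D+a$ or to the level set $Y=\{h=b\}$ of the concave function
$h=\phi-\psi(\cdot-a)$ on $D\cap(D+a)$. The boundary of $Y$ is null, because
$Y$ is the difference of the convex sets $\{h\ge b\}$ and $\{h>b\}$. Near an
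interior point of $Y$, the function $\phi$ is both concave and convex, so that
point is not in $A$. Thus $\nu(Z+(a,b))=0$, and
Proposition~\ref{prop:measure} gives a contradiction.
\end{proof}

In particular, no strictly convex body in dimension $d\ge2$ has an exponential
Riesz basis. We also recover the result of \cite{OC26} for bounded convex
domains with $C^2$ boundary, since their curvature is positive near a boundary
point farthest from the origin.

\end{document}
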